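\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ome}{\omega_{\varepsilon}}
\newcommand{\vpe}{\varphi_{\varepsilon}}
\newcommand{\ddc}{dd^c}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\sm}{\setminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
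\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cone singularities by a local maximum principle]{Cone singularities of Kähler-Einstein metrics on klt pairs by a local maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,D)$ be a projective klt pair of dimension $n$. If $K_X+D$ is big, the pair carries a unique Kähler-Einstein metric \cite{EGZ,BEGZ}. The corresponding notion when $-(K_X+D)$ is ample is defined in \cite{BBEGZ}. Such a metric is a current, and the equation it solves prescribes only its determinant.

Guenancia \cite{G1} described the metric itself on the log-smooth locus $\LS(X,D)$. This is the set of smooth points of $X$ near which $\Supp(D)$ is a union of coordinate hyperplanes in some holomorphic chart. The aim of this article is to give a short proof of his theorem.

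\begin{thma}
Let $(X,D)$ be a klt pair with $D$ effective.
\begin{enumerate}
\item[$(i)$] When $K_X+D$ is big, the Kähler-Einstein metric has cone singularities along $D$ at every point of $\LS(X,D)\cap \Amp(K_X+D)$.
\item[$(ii)$] When $-(K_X+D)$ is ample, every Kähler-Einstein metric has cone singularities along $D$ at every point of $\LS(X,D)$.
\end{enumerate}
\end{thma}

In \cite{G1} the coefficients of $D$ lie in $[1/2,1)$. Guenancia and P\u{a}un \cite{GP} later removed this restriction, and it plays no role in our argument.

The analytic form of the theorem is as follows. Consider a compact Kähler manifold $X$ with a smooth volume form $dV$, a nef and big class $\alpha=\{\theta\}$, and an effective $\R$-divisor $E=\sum c_jE_j$ such that $\alpha-E$ is Kähler. Let $D=\sum a_iD_i$, with $0<a_i<1$, share no component with $E$, and suppose that $D+E$ has simple normal crossing support. Denote by $s_i$ and $t_j$ sections defining $D_i$ and $E_j$, measured with smooth hermitian metrics.

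\begin{thmb}
Let $\lambda\in\R$ and $b_j>-1$. If $\vp$ is a $\theta$-psh function with full Monge-Ampère mass such that
\[\MA(\vp)=\prod|t_j|^{2b_j}\,\frac{e^{\lambda\vp}dV}{\prod|s_i|^{2a_i}},\]
then $\theta+\ddc\vp$ is a smooth Kähler metric outside $\Supp(D+E)$, and it has cone singularities along $D$ at every point of $X\sm\Supp(E)$.
\end{thmb}

Let us recall the existing proofs. The one in \cite{G1} uses a smoothed cone metric on $X$ as a reference. It needs a lower bound for the bisectional curvature of that metric \cite{CGP} and a Hessian bound for its Ricci potential \cite{G3}, and this is where $a_i\ge1/2$ is required. In \cite{GP} the unbounded part of the same curvature tensor is estimated and then compensated by an auxiliary function.

In a Kähler class there are two other approaches. Datar and Song \cite{DS} give a brief reduction to the case of a smooth divisor. It rests on the solution of that case in conic Hölder spaces \cite{Don,Bre,JMR}, and on the upper curvature bound of Li and Rubinstein \cite[Appendix]{JMR} (see \cite{LS} for several components). For a smooth divisor, Yao \cite{Yao} starts from the rough bound given by the Chern-Lu inequality and improves it by a local Moser iteration. Finally, points where a component of $D$ crosses itself are treated in \cite{G2}, by Artin approximation and a finite cover.

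The proof below uses no reference cone metric on $X$, no estimate of its curvature, no linear theory on cones and no iteration. It comes from the following observation. If a Kähler metric $\om$ on an open set of $\CC^n$ has determinant $\prod_k(|z_k|^2+\ep^2)^{-d_k}$ with $d_k\ge0$, then each function
\[\log\frac{|dz_k|^2_\om}{(|z_k|^2+\ep^2)^{d_k}}\]
is $\om$-subharmonic. Indeed, in Bochner's formula for $z_k$, the Ricci term coming from the $k$-th factor cancels exactly with the Laplacian of the weight. We prove this inequality in Lemma \ref{boch} and use it twice. A maximum principle on $X$ first bounds the metric from below by a smooth one (Proposition \ref{global}). A maximum principle on a ball then gives the cone estimate (Proposition \ref{local}). The other ingredients are general facts, listed in section \ref{recall}, none of which concerns cone metrics.

Several ideas are borrowed. The regularization is essentially that of \cite{G1,BBEGZ}. Bounding the metric from below by a Chern-Lu inequality \cite{Lu}, and then from above by its determinant, is the method of \cite{JMR,CDS}. Treating one branch of $D$ at a time is the idea of \cite{DS}, and localizing after a rough bound is that of \cite{Yao}. The absorption of a quasi-psh term into the test function goes back to P\u{a}un \cite{Pau}, and barriers of the type $|s|^{2\beta}$ appear in \cite{Bre,GP}. What we have not found in the literature is the use of the above cancellation, and the local estimate that it yields.

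\section{Monge-Ampère equations in nef and big classes}
\label{recall}

\subsection{Notation}
We write $\ddc=i\partial\bar\partial$ and omit the factors $2\pi$ in Chern classes. For a Kähler form $\om=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ and a holomorphic function $\ell$, we put
\[\Delta_\om=\tr_\om\ddc,\qquad |d\ell|^2_\om=\sum g^{j\bar k}\ell_j\overline{\ell_k}.\]

Let $X$ be a compact Kähler manifold of dimension $n$ with a smooth volume form $dV$. Let $\alpha=\{\theta\}$ be a nef and big class, and $E$ an effective $\R$-divisor such that $\alpha-E$ contains a Kähler form $\om_0$. We also write $E$ for its support. There is then a $\theta$-psh function $\rho\le0$, smooth outside $E$ and tending to $-\infty$ along $E$, such that
\begin{equation}\label{rho}
\theta+\ddc\rho=\om_0\quad\text{on }X\sm E.
\end{equation}

For a $\theta$-psh function $\vp$, let $\MA(\vp)=\langle(\theta+\ddc\vp)^n\rangle$ be the non-pluripolar product of \cite{BEGZ}. It does not charge analytic subsets, and it is the Bedford-Taylor product wherever $\vp$ is locally bounded. One says that $\vp$ has \emph{full mass} if $\int_X\MA(\vp)=\vol(\alpha)=\alpha^n$.

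\subsection{Results used in the proof}
Besides Yau's theorem \cite{Yau}, we use the following.

\smallskip\noindent
\textbf{(a) Uniqueness} \cite[Theorem A]{BEGZ}. Two $\theta$-psh functions with full mass and the same Monge-Ampère measure differ by a constant.

\smallskip\noindent
\textbf{(b) Uniform estimate} (\cite[Theorem 4.1 and \S5]{BEGZ}; see also \cite[Theorem 1]{GPTW} for the uniformity in $t$). Let $p>1$ and $t\in[0,1]$. Let $u$ be a $(\theta+t\om_0)$-psh function with full mass such that
\[\langle(\theta+t\om_0+\ddc u)^n\rangle=f\,dV,\qquad \sup_Xu=0,\qquad \|f\|_{L^p}\le K.\]
Then $u\ge V_t-C$, where $V_t$ is the largest nonpositive $(\theta+t\om_0)$-psh function and $C$ depends only on $\theta,\om_0,dV,p,K$. In particular $u\ge\rho-C$.

\smallskip\noindent
\textbf{(c) Integrability} (\cite[Theorem 1.1]{DDL}, extending \cite[Theorem 1.1]{BBEGZ}). A $\theta$-psh function $\vp$ with full mass has zero Lelong numbers. Hence $e^{-\vp}\in L^q$ for all finite $q$, by \cite{Sko}.

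\smallskip\noindent
\textbf{(d) Smoothing} \cite{Dem}. Every quasi-psh function on $X$ is a decreasing limit of smooth functions $\psi_\ep$ with $\ddc\psi_\ep\ge-C\om_0$, where $C$ is independent of $\ep$.

\smallskip\noindent
\textbf{(e) Evans-Krylov theorem.} If a psh function $u$ on an open set of $\CC^n$ has locally bounded Laplacian, and if $(\ddc u)^n$ has a positive Hölder continuous density, then $u$ is locally $C^{2,\gamma}$ for some $\gamma>0$. This form is due to Y.~Wang \cite{Wan}: the equation can be rewritten as a concave uniformly elliptic one. Since $u\in W^{2,q}_{\rm loc}$ for all finite $q$, it is a viscosity solution of the latter, and Caffarelli's estimate \cite{CC} applies.

\section{Cone singularities for Kähler-Einstein metrics}

\subsection{Singular Kähler-Einstein metrics}
For an $\R$-divisor $\Gamma=\sum\gamma_j\Gamma_j$ on a compact manifold, we write $|\sigma_\Gamma|^2=\prod|\sigma_j|^{2\gamma_j}$, where the $\sigma_j$ are defining sections measured with smooth metrics.

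Let $(X,D)$ be a klt pair such that $L=\lambda(K_X+D)$ is big, with $\lambda=\pm1$. Let $\pi:Y\to X$ be a resolution of $X$, and write $K_Y+D_Y=\pi^*(K_X+D)$. Read on $Y$, a Kähler-Einstein metric is a positive current $\theta+\ddc\vp\in c_1(\pi^*L)$ with full mass such that
\begin{equation}\label{KE}
\MA(\vp)=e^{\lambda\vp}\,|\sigma_{D_Y}|^{-2}\,dV.
\end{equation}
Here the smooth volume form $dV$ is determined by $\theta$ and the hermitian metrics. The equation is preserved by pull-back under modifications, so any resolution may be used. Computing on a log resolution, one sees that the klt condition gives $|\sigma_{D_Y}|^{-2}\in L^p$ for some $p>1$.

\subsection{Metrics with cone singularities}
Suppose that a divisor is equal to $\sum_{k=1}^nd_k[z_k=0]$ in coordinates centered at a point $x$, with $0\le d_k<1$. For $\ep\ge0$ set
\[\om_{{\rm mod},\ep}=\sum_{k=1}^n\frac{i\,dz_k\wedge d\bar z_k}{(|z_k|^2+\ep^2)^{d_k}}.\]
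A Kähler metric $\om$ defined off the divisor has \emph{cone singularities} at $x$ if $C^{-1}\om_{{\rm mod},0}\le\om\le C\om_{{\rm mod},0}$ near $x$ for some $C>0$. As in \cite{G1}, the constant may depend on $x$.

\subsection{Statement of the main result}
Both theorems of the introduction follow from the next one.

\begin{theo}\label{main}
Let $X,\alpha,\theta,E$ be as in section \ref{recall}. Let $\Gamma$ be an $\R$-divisor, not necessarily effective, such that $|\sigma_\Gamma|^{-2}\in L^p$ for some $p>1$. Let $\lambda\in\R$, and let $\vp$ be a $\theta$-psh function with full mass satisfying
\[\MA(\vp)=e^{\lambda\vp}\,|\sigma_\Gamma|^{-2}\,dV.\]
Then $\theta+\ddc\vp$ is a smooth Kähler metric on $X_0=X\sm(E\cup\Supp(\Gamma))$. It has cone singularities along $\Gamma$ at every point $x\notin E$ near which $\Gamma$ is effective with normal crossing support.
\end{theo}

Theorem B is the case $\Gamma=D-\sum b_jE_j$. For Theorem A we pass to a nef and big class by finite generation, as in \cite{BEGZ,G1}.

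\begin{proof}[Proof of Theorem A]
Let $x\in\LS(X,D)\cap\Amp(L)$. By definition of the ample locus, $L\sim_\Q A+G$ with $A$ ample, $G$ effective and $x\notin\Supp(G)$. The section ring of $L$ is finitely generated, by \cite{BCHM} in case $(i)$ and by ampleness in case $(ii)$. Take $m$ so divisible that $H^0(X,mL)$ generates $\bigoplus_kH^0(X,kmL)$ and $x$ is not a base point of $|mL|$.

Resolve $X$ and the base ideal of $|mL|$ by blow-ups whose centers avoid $x$. This gives $\pi:Y\to X$ and a decomposition $\pi^*L=P+N$, where $mP$ is free and $mN$ is the fixed part. In case $(ii)$ we have $N=0$. By the choice of $m$ this is a Zariski decomposition: $\vol(P)=\vol(L)$, and every closed positive current in $c_1(\pi^*L)$ dominates $[N]$ (see \cite{Bou} and \cite[\S6]{BEGZ}). We can therefore write the potential in \eqref{KE} as $\vp'+\log|\sigma_N|^2$. Then $\vp'$ has full mass in the nef and big class $c_1(P)$, and it solves the equation of Theorem \ref{main} with $\Gamma=D_Y-N$. Since $N\ge0$, we have $|\sigma_\Gamma|^{-2}\in L^p$.

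As $\pi$ is a composition of blow-ups away from $x$, there is an effective $\Q$-divisor $F$ avoiding $x$ such that $A'=\pi^*A-F$ is ample. Adding $[\pi^*G+F]$ to a Kähler form in $c_1(A')$ gives a positive current in $c_1(\pi^*L)$, so $N\le\pi^*G+F$. Hence $E=\pi^*G+F-N$ is effective and avoids $x$, and $P-E\sim_\Q A'$ is ample. Near $x$, the map $\pi$ is an isomorphism, $N=0$ and $\Gamma=D$. Theorem \ref{main} concludes the proof.
\end{proof}

\section{Proof of the main result}

Fix a point $x$ as in Theorem \ref{main}; points of $X_0$ are allowed. Let $D$ be the part of $\Gamma$ formed by the components through $x$. Choose coordinates centered at $x$, defined near the closure of the unit ball $B$, in which $\Gamma=D=\sum d_k[z_k=0]$. We arrange that $\overline B$ meets neither $E$ nor the other components of $\Gamma$. The integrability of $|\sigma_\Gamma|^{-2}$ forces $d_k<1$. From now on, $C$ denotes constants independent of $\ep\in(0,1]$.

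\subsection{Regularization}
\label{reg}
Changing the hermitian metrics only changes $dV$. For a suitable choice of these metrics, $\chi=\log|\sigma_D|^2$ is the decreasing limit, as $\ep\to0$, of smooth functions $\chi_\ep$ satisfying
\begin{equation}\label{chi}
\ddc\chi_\ep\ge-C\om_0\ \text{ on }X,\qquad \chi_\ep=\sum_kd_k\log(|z_k|^2+\ep^2)\ \text{ on }B.
\end{equation}
Indeed, suppose that each component $\Gamma_j$ of $D$ is smooth at $x$, as is the case in Theorem B. Then $\Gamma_j$ is one of the hyperplanes $z_k=0$ on $B$. We choose the metric so that $|\sigma_j|=|z_k|$ there, and take $\chi_\ep=\sum_{x\in\Gamma_j}\gamma_j\log(|\sigma_j|^2+\ep^2)$. Components with several branches at $x$ are dealt with in section \ref{self}.

Let $f=e^{\lambda\vp}|\sigma_\Gamma|^{-2}$. After decreasing $p>1$ we have $f\in L^p$: this is clear if $\lambda\ge0$, and follows from (c) and Hölder's inequality otherwise. By (b), $\vp$ is locally bounded outside $E$. Sorting the terms of $\lambda\vp-\log|\sigma_{\Gamma-D}|^2$ by the sign of their coefficients, we get
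\[f=e^{\psi^+-\psi^--\chi},\]
where $\psi^\pm$ are quasi-psh, bounded on $\overline B$ and locally bounded on $X_0$.

Let $\psi^\pm_\ep$ be smooth approximations given by (d), and put $f_\ep=e^{\psi^+_\ep-\psi^-_\ep-\chi_\ep}$. The functions $e^{\psi^+-\psi^-_\ep-\chi_\ep}$ increase to $f$ almost everywhere, so they converge to $f$ in $L^p$. By dominated convergence, we may reindex the family $\psi^+_\ep$ so that $f_\ep$ is within $\ep$ of these functions in $L^p$. Then $f_\ep\to f$ in $L^p$. Adding to $\psi^-_\ep$ a constant which tends to $0$, we also arrange that $\int_Xf_\ep\,dV=(\alpha+\ep\{\om_0\})^n$.

The class $\alpha+\ep\{\om_0\}$ is Kähler because $\alpha$ is nef. Yau's theorem thus provides smooth Kähler forms $\ome=\theta+\ep\om_0+\ddc\vpe$ with
\begin{equation}\label{MAe}
\ome^n=e^{\psi^+_\ep-\psi^-_\ep-\chi_\ep}\,dV,\qquad\sup_X\vpe=0.
\end{equation}
By construction and by (b),
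\begin{equation}\label{bounds}
\ddc\psi^\pm_\ep\ge-C\om_0,\qquad\psi^+_\ep\le C,\qquad\rho-C\le\vpe\le0.
\end{equation}
Moreover, $\psi^\pm_\ep$ are uniformly bounded on $\overline B$, and $\psi^\pm_\ep,\chi_\ep$ are uniformly bounded on compact subsets of $X_0$.

\subsection{A Bochner inequality}

\begin{lemm}\label{boch}
Let $\om$ be a Kähler form on an open set of $\CC^n$, and let $\ell$ be a nonzero linear form. Assume that
\[\log\det(g_{j\bar k})=u-v-h\circ\ell,\]
where $u,v$ are smooth psh functions and $h$ is any smooth real function on $\CC$. Then
\[\Delta_\om\left(\log|d\ell|^2_\om+u-h\circ\ell\right)\ge0.\]
\end{lemm}

\begin{proof}
We compute at a given point, in holomorphic coordinates $w$ such that $g_{j\bar k}=\delta_{jk}+O(|w|^2)$ and $d\ell=c\,dw_1$ at that point. The change of coordinates adds a pluriharmonic function to $\log\det g$, which we include in $v$. Put $S=|d\ell|^2_\om$. Since $\ell$ is holomorphic, we have at the point
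\[S=|c|^2,\qquad S_p=\bar c\,\ell_{1p},\qquad\Delta_\om S=\sum_{j,p}|\ell_{jp}|^2-|c|^2\sum_pg_{1\bar1,p\bar p}.\]
The Kähler condition gives $\sum_pg_{1\bar1,p\bar p}=\sum_pg_{p\bar p,1\bar1}=(\log\det g)_{1\bar1}$. Therefore
\[\Delta_\om\log S=|c|^{-2}\sum_{j\ge2}\sum_p|\ell_{jp}|^2-(\log\det g)_{1\bar1}\ \ge\ -u_{1\bar1}+v_{1\bar1}+(h\circ\ell)_{1\bar1}.\]
As $u$ and $v$ are psh, $u_{1\bar1}\le\Delta_\om u$ and $v_{1\bar1}\ge0$. Finally, $\ddc(h\circ\ell)$ is a multiple of $i\,d\ell\wedge d\bar\ell$, so that $(h\circ\ell)_{1\bar1}=\Delta_\om(h\circ\ell)$.
\end{proof}

\subsection{Laplacian estimates}
The first estimate is of Chern-Lu type and does not see the cone angles. A lower bound of the same shape, on singular spaces, is given in \cite[Theorem F]{Tru}.

\begin{prop}\label{global}
There are constants $A,C>0$, independent of $\ep$, such that
\[\ome\ge C^{-1}e^{\psi^+_\ep+A\rho}\,\om_0\quad\text{on }X\sm E.\]
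\end{prop}

\begin{proof}
Write $\Delta=\Delta_{\ome}$ and $T=\tr_{\ome}\om_0$. Cover $X$ by finitely many coordinate balls, each relatively compact in a larger chart. By \eqref{chi}, \eqref{MAe} and \eqref{bounds}, Lemma \ref{boch} applies to $\ome$ in each ball, with $h=0$ and $u=\psi^+_\ep+C|z|^2$. Also $\ddc\log|d\ell|^2_{\om_0}\le C\om_0$ for all nonzero linear forms $\ell$, by homogeneity and compactness. Hence there is a constant $C_0$, independent of $\ep$, of $\ell$ and of the ball, such that
\begin{equation}\label{CL}
\Delta\left(\log\frac{|d\ell|^2_{\ome}}{|d\ell|^2_{\om_0}}+\psi^+_\ep\right)\ge-C_0T.
\end{equation}

Let $\Lambda$ be the largest eigenvalue of $\om_0$ with respect to $\ome$. Then $\Lambda\le T$, and at each point $\Lambda$ is the maximum over $\ell$ of the quotient in \eqref{CL}. Set $A=C_0+1$ and
\[H=\log\Lambda+\psi^+_\ep-A(\vpe-\rho).\]
This function is continuous on $X\sm E$ and tends to $-\infty$ along $E$, so it attains its maximum at a point $y\notin E$. Choose a ball containing $y$ and a form $\ell$ realizing $\Lambda(y)$. If we replace $\Lambda$ in $H$ by the corresponding quotient, we get a smooth function which still has a maximum at $y$.

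By \eqref{rho}, $\Delta(\vpe-\rho)=n-(1+\ep)T\le n-T$. Together with \eqref{CL}, this gives at $y$
\[0\ge-C_0T+A(T-n)=T-An.\]
Thus $\Lambda(y)\le An$, and \eqref{bounds} yields $H\le H(y)\le C$. Since $\vpe\le0$, we obtain $\log\Lambda\le C-\psi^+_\ep-A\rho$.
\end{proof}

The second estimate is purely local. Let $\om_e=i\sum dz_k\wedge d\bar z_k$.

\begin{prop}\label{local}
Let $d_k\in[0,1)$, $\ep\in(0,1]$ and $q_k=|z_k|^2+\ep^2$. Let $\om$ be a Kähler form on the unit ball $B$ such that
\[\om\ge K^{-1}\om_e,\qquad\log\det(g_{j\bar k})=u-v-\sum_kd_k\log q_k,\]
where $u,v$ are smooth psh functions with $|u|,|v|\le K$. Then
\[C^{-1}\om_{{\rm mod},\ep}\le\om\le C\,\om_{{\rm mod},\ep}\quad\text{on }\{|z|<1/2\},\]
where $C$ depends only on $n$, $K$ and the $d_k$.
\end{prop}

\begin{proof}
Fix $k$, and put $\beta=1-d_k$ and $W_k=q_k^{-d_k}|dz_k|^2_\om$. We apply Lemma \ref{boch} with $\ell=z_k$ and $h(\zeta)=d_k\log(|\zeta|^2+\ep^2)$, including the psh functions $d_j\log q_j$, $j\ne k$, in $v$. This gives the first of the following inequalities, and the other two come from direct differentiation:
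\begin{align*}
\Delta_\om(\log W_k+u)&\ge0,\\
\Delta_\om\,q_k^\beta&=\beta q_k^{\beta-2}\left(\beta|z_k|^2+\ep^2\right)|dz_k|^2_\om\ \ge\ \beta^2W_k,\\
\Delta_\om\log(1-|z|^2)&\ge-\frac{\tr_\om\om_e}{(1-|z|^2)^2}\ \ge\ -\frac{nK}{(1-|z|^2)^2}.
\end{align*}
Consequently the function
\[Q=\log\left((1-|z|^2)^2\,W_k\right)+u+q_k^\beta\]
satisfies
\[\Delta_\om Q\ge\beta^2W_k-\frac{2nK}{(1-|z|^2)^2}.\]
Since $W_k\le K\ep^{-2}$, it tends to $-\infty$ at $\partial B$ and has an interior maximum. At that point $(1-|z|^2)^2W_k\le2nK\beta^{-2}$. As $|u|\le K$ and $0<q_k^\beta\le2$, it follows that
\[(1-|z|^2)^2\,W_k\le2nK\beta^{-2}e^{2K+2}\quad\text{on }B.\]

Summing over $k$, we get $\tr_\om\om_{{\rm mod},\ep}=\sum W_k\le C$ for $|z|<1/2$. So the eigenvalues of $\om$ with respect to $\om_{{\rm mod},\ep}$ are at least $C^{-1}$. Their product is $e^{u-v}\le e^{2K}$, so each of them is at most $C^{n-1}e^{2K}$.
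\end{proof}

\subsection{End of the proof}
On a compact subset of $X_0$, Proposition \ref{global} bounds $\ome$ from below, and \eqref{MAe} bounds its determinant from above. Hence $C^{-1}\om_0\le\ome\le C\om_0$ there, and both $\vpe$ and $\Delta_{\om_0}\vpe$ are locally uniformly bounded on $X_0$. Along a sequence $\ep\to0$, the functions $\vpe$ therefore converge in $L^1(X)$ and in $C^1_{\rm loc}(X_0)$ to a $\theta$-psh function $\vp_0$.

The Bedford-Taylor product is continuous under uniform convergence, so $\MA(\vp_0)=f\,dV=\MA(\vp)$ on $X_0$. Neither side charges $X\sm X_0$, so the equality holds on $X$. In particular $\vp_0$ has full mass, and $\vp-\vp_0$ is constant by (a). Thus $\ome$ converges weakly to $\theta+\ddc\vp$.

It follows that on $X_0$ the function $\vp$ is $C^1$ and $\theta+\ddc\vp$ is locally bounded above and below by Kähler forms. The density $f$ is then positive and $C^1$ on $X_0$. By (e) and Schauder estimates, $\vp$ is smooth on $X_0$.

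Finally, Proposition \ref{global} gives $\ome\ge K^{-1}\om_e$ on $B$, with $K$ independent of $\ep$. By \eqref{chi} and \eqref{MAe}, the determinant of $\ome$ on $B$ has the form required in Proposition \ref{local}. Here $u=\psi^+_\ep+C|z|^2$, and $v$ differs from $\psi^-_\ep+C|z|^2$ by a fixed smooth function. These functions are uniformly bounded on $B$, and they are psh for $C$ large. Hence $C^{-1}\om_{{\rm mod},\ep}\le\ome\le C\om_{{\rm mod},\ep}$ for $|z|<1/2$. Letting $\ep\to0$, we obtain
\[C^{-1}\om_{{\rm mod},0}\le\theta+\ddc\vp\le C\,\om_{{\rm mod},0}\quad\text{on }\{|z|<1/2\}\sm\Supp(D).\]
This proves Theorem \ref{main} whenever functions $\chi_\ep$ as in \eqref{chi} are available. In particular Theorem B is proved, and so is Theorem A at simple normal crossing points.

\subsection{Self-intersecting components}
\label{self}
The definition of $\LS(X,D)$ allows a component of $D$ to have several branches at $x$. It remains to construct $\chi_\ep$ in that case. By linearity, it suffices to treat one prime divisor $Z$, with equation $s_0=z_1\cdots z_r$ in the chart $U_0\supset\overline B$. We glue local regularizations in the manner of \cite{Dem}.

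Complete $U_0$ to a finite atlas $(U_\nu)$ with local equations $s_\nu$ of $Z$. Choose smooth real functions $\kappa_\nu$ with compact support in $U_\nu$ such that $\sum\kappa_\nu^2=1$ and $\kappa_0=1$ on $B$. Let $M\ge n$ bound the multiplicities of $Z$, and set
\[S_\nu=\sum_{|I|\le M}\ep^{2|I|}\,|\partial^Is_\nu|^2,\qquad S=\sum_\nu\kappa_\nu^2\,S_\nu,\]
where $\partial^I$ denotes the holomorphic derivatives in the coordinates of $U_\nu$. Each $S_\nu$ is positive, and $\log S_\nu$ is psh. On $B$ we have $S=S_0=\prod_{k\le r}(|z_k|^2+\ep^2)$. As $\ep\to0$, the function $S$ decreases to $\sum\kappa_\nu^2|s_\nu|^2$, which is $|\sigma_Z|^2$ for a smooth metric on $\mathcal O(Z)$.

On $\Supp(\kappa_\nu)\cap\Supp(\kappa_\mu)$, the derivative $\partial^Is_\nu$ is a combination with bounded coefficients of the $\partial^Js_\mu$ with $|J|\le|I|$. Since $\ep\le1$, this gives $S_\nu\le CS_\mu$ there, and so $S_\nu\le CS$ on $\Supp(\kappa_\nu)$. The function $(y_\nu)\mapsto\log\sum e^{y_\nu}$ is convex and increasing in each variable. On the dense open set where each $\kappa_\nu$ is either nonzero or locally zero, we therefore have
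\[\ddc\log S\ \ge\ \sum_{\kappa_\nu\ne0}\frac{\kappa_\nu^2S_\nu}{S}\,\ddc\log\kappa_\nu^2\ =\ \sum_{\kappa_\nu\ne0}\frac{2S_\nu}{S}\left(\kappa_\nu\,\ddc\kappa_\nu-i\partial\kappa_\nu\wedge\bar\partial\kappa_\nu\right)\ \ge\ -C\om_0.\]
The bound extends to $X$ by continuity. Thus $\log S$ has the properties \eqref{chi} for $Z$, and the proof of Theorem \ref{main} is complete. \qed

\begin{rema}
We have kept the nefness assumption of \cite{G1}, which provides the smooth approximations \eqref{MAe}. Smoothness on the ample locus of an arbitrary big class has recently been established in \cite{GM,Tru}. Those results are not used here.
\end{rema}

\end{document}
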